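\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\gh}{g_{hyp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\PSL}{PSL}

\title[Area deficit, scalar curvature, and bending]{Area Deficit, Scalar Curvature, and Bending in Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be any essential surface in any closed orientable hyperbolic 3-manifold $M$. We determine, up to a factor depending only on $M$, the proportion by which a metric of scalar curvature at least $-6$ can push the least area of $\Sigma$ below $2\pi|\chi(\Sigma)|$. It is the sum of two terms: the mean square of the second fundamental form, and the square of a flux of trace-free Codazzi tensors.

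As a consequence, Lowe's conjectures on areas of almost totally geodesic surfaces and on minimal surface entropy hold for $M$ if and only if every closed totally geodesic surface in $M$ has trivial bending class. When they hold, the area bound is uniform in the metric.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $(M,\gh)$ is a closed orientable hyperbolic 3-manifold, and $\cG$ is the set of smooth metrics on $M$ with scalar curvature $R\geq -6$. Surfaces are closed, connected, orientable and immersed. A surface is \emph{essential} if it is $\pi_1$-injective and not a sphere.

For a metric in $\cG$, the stability inequality shows that an essential surface $\Sigma$ has area at least $\frac13\cdot 2\pi|\chi(\Sigma)|$. A totally geodesic surface in $(M,\gh)$ has three times this area. We ask when the factor $\frac13$ can be replaced by a number close to $1$, and how close.

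\subsection{}
Let $\cF_\Sigma$ be the set of immersed surfaces homotopic to the essential surface $\Sigma$, and let $\cA_\Sigma(M,g)$ be the infimum of their $g$-areas. We call
\[
D_\Sigma(g)=1-\frac{\cA_\Sigma(M,g)}{2\pi|\chi(\Sigma)|}
\]
the \emph{area deficit}. For a surface $S$ in $(M,\gh)$, write $|S|$ for its area, $\av{\cdot}_S$ for the average over $S$, $\nu$ for its unit normal and $A$ for its second fundamental form. Put $\epsilon(S)=\av{|A|^2}_S$. We always take $\Sigma$ to have least hyperbolic area in its homotopy class, and we write $\epsilon_\Sigma=\epsilon(\Sigma)$.

Lowe \cite{Low21} made the following conjecture.

\begin{enumerate}[(A)]
\item \emph{For every $g\in\cG$ and $\delta>0$ there is $\epsilon=\epsilon(g,\delta)>0$ such that $\cA_\Sigma(M,g)\geq(1-\delta)\cA_\Sigma(M,\gh)$ whenever $\epsilon_\Sigma<\epsilon$.}
\end{enumerate}

He proved (A) when $M$ has no infinitesimal conformally flat deformations. That hypothesis means that $\cC=0$, where $\cC$ is the finite-dimensional space of trace-free Codazzi tensors on $(M,\gh)$.

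We make no assumption on $\cC$, and measure its effect on each surface by the \emph{flux}
\[
b(S)=\max\{\av{h(\nu,\nu)}_S:\ h\in\cC,\ \|h\|_{C^0}\leq1\}\in[0,1].
\]
To obtain an invariant of the homotopy class, set
\[
\beta_\Sigma=\sup\{b(S):\ S\in\cF_\Sigma,\ \epsilon(S)\leq2\epsilon_\Sigma\}.
\]

\begin{thm}\label{main}
There is a constant $C$, depending only on $M$, such that every essential surface $\Sigma$ satisfies
\begin{equation}\label{twosided}
C^{-1}(\epsilon_\Sigma+\beta_\Sigma^2)\ \leq\ \sup_{g\in\cG}D_\Sigma(g)\ \leq\ C(\epsilon_\Sigma+\beta_\Sigma^2).
\end{equation}
If $g\in\cG$ is not isometric to $\gh$, then there is $c_g>0$ such that, for every $\Sigma$,
\begin{equation}\label{gap}
\cA_\Sigma(M,g)\geq\big(1+c_g-C(\epsilon_\Sigma+\beta_\Sigma^2)\big)\,2\pi|\chi(\Sigma)|.
\end{equation}
For surfaces with $|A|\leq1$, the same statements hold with $b(\Sigma)$ in place of $\beta_\Sigma$.
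\end{thm}

When $\cC=0$ this gives $\cA_\Sigma(M,g)\geq(1-C\epsilon_\Sigma)\cA_\Sigma(M,\gh)$. So already under Lowe's hypothesis we obtain a linear rate and remove the dependence on $g$.

A totally geodesic surface $T$, embedded or not, has a bending class in $H^1(\pi_1(M);\R^{3,1})$, which vanishes exactly when $b(T)=0$ (see \S\ref{bending}). In that case we call $T$ \emph{balanced}. These are the only surfaces for which no error term is needed.

\begin{cor}\label{exact}
The inequality $\cA_\Sigma(M,g)\geq\cA_\Sigma(M,\gh)$ holds for all $g\in\cG$ if and only if $\Sigma$ is totally geodesic and balanced. For such $\Sigma$, equality implies that $g$ is isometric to $\gh$.
\end{cor}

\subsection{}
Let $S_\eta(M)$ be the set of homotopy classes of essential surfaces whose limit sets are $(1+\eta)$-quasicircles. The minimal surface entropy of Calegari--Marques--Neves \cite{CMN22} is
\[
E(g)=\lim_{\eta\to0}\liminf_{L\to\infty}\frac{\log\#\{\Sigma\in S_\eta(M):\cA_\Sigma(M,g)\leq4\pi(L-1)\}}{L\log L}.
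\]
They showed that $E(\gh)=2$. Lowe's second conjecture, which he also proved when $\cC=0$, is the following.

\begin{enumerate}[(A)]\setcounter{enumi}{1}
\item \emph{Every $g\in\cG$ has $E(g)\leq2$, with equality only if $g$ is isometric to $\gh$.}
\end{enumerate}

Lowe--Neves \cite{LN21} proved the version of (B) in which only equidistributing surfaces are counted. This gives (B) itself when $M$ contains no totally geodesic surface. They also outlined a counterexample to (B) on the double of a manifold with totally geodesic boundary. The next theorem characterizes the manifolds for which the conjectures hold.

\begin{thm}\label{tfae}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every totally geodesic surface in $M$ is balanced.
\item Statement \textup{(A)} holds with $\epsilon$ independent of $g$.
\item Statement \textup{(A)} holds.
\item Statement \textup{(B)} holds.
\item $E(g)\leq2$ for all $g\in\cG$.
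\end{enumerate}
\end{thm}

In \S\ref{examples} we construct manifolds that satisfy (i) and do contain totally geodesic surfaces. In particular the positive case of Corollary \ref{exact} occurs.

\subsection{}
Along normalized Ricci flow, $e^tD_\Sigma(g(t))$ is nondecreasing, and $g(t)$ approaches the hyperbolic metric at the rate $e^{-t}$. The obstacle to a uniform estimate is that the time needed to get close to the hyperbolic metric depends on $g$. We handle this by arguing backwards from infinite time.

Suppose that $D_\Sigma(g)\geq0$, and let $t_*\geq1$ be the earliest time from which the flow stays near its limit. A regularity theorem of Perelman controls the flow for a definite time before $t_*$. Let $\kappa$ be the size of $\Ric+2g$ during that time. Then the scalar curvature later exceeds $-6$ by a multiple of $\kappa^2$, which increases the deficit by a comparable amount. Perturbation theory at the hyperbolic metric shows that the available increase is only linear in $\kappa$, with a coefficient of order $\sqrt{\epsilon_\Sigma}+\beta_\Sigma$. When this coefficient is small, so is $\kappa$, and this forces $t_*=1$.

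\subsection{}
The monotonicity of the deficit, and the observation that Codazzi tensors are the borderline modes, come from \cite{Low21}. That paper builds on Bray--Brendle--Eichmair--Neves \cite{BBEN10} and on the spectral estimate of Knopf--Young \cite{KY09}. Lowe--Neves \cite{LN21} noticed that the borderline modes average to zero over equidistributing surfaces. In our notation this says that $b(\Sigma)\to0$, so their entropy theorem follows from \eqref{gap} by the usual counting argument. The use of Ratner's theorem in Section \ref{counting} follows \cite{CMN22,LN21,MN24}. The new ingredients here are the quadratic gain, the backward continuity argument, and the role of the bending class.

\subsection{}
Jiang--Vargas Pallete \cite{JVP25} study the equidistributed entropy on cusped manifolds. For volume entropy, the analogue of (B) is false by Kazaras--Song--Xu \cite{KSX23}, although Wang--Zhu \cite{WZ26} show that it holds in a $C^\infty$ neighborhood of $\gh$.

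\section{Proof of Theorem \ref{main}}

The letters $C$ and $c$ denote positive constants that depend only on $M$ and may change from line to line. Fix $\Sigma$ and abbreviate
\[
\epsilon=\epsilon_\Sigma,\qquad d=\sqrt{\epsilon_\Sigma}+\beta_\Sigma,\qquad \chi=\chi(\Sigma).
\]

For each metric $g$, some $S\in\cF_\Sigma$ has least $g$-area among all Lipschitz maps in the homotopy class \cite{SY79,SU82}, \cite[\S1]{FHS83}. With all quantities computed in $g$, its Gauss curvature is
\begin{equation}\label{gauss}
K=\tfrac12R-\Ric(\nu,\nu)-\tfrac12|A|^2.
\end{equation}
Stability gives $\int_S(\Ric(\nu,\nu)+|A|^2)\leq0$, and therefore
\begin{equation}\label{third}
\cA_\Sigma(M,g)\geq\tfrac13\cdot2\pi|\chi|\qquad\text{for }g\in\cG.
\end{equation}

In the hyperbolic metric, every $S\in\cF_\Sigma$ has $K=-1+\frac12(H^2-|A|^2)$, where $H=\tr A$. Since $H^2\leq2|A|^2$,
\begin{equation}\label{gb}
2\pi|\chi|=|S|\big(1+\tfrac12\epsilon(S)-\tfrac12\av{H^2}_S\big)\geq|S|\big(1-\tfrac12\epsilon(S)\big).
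\end{equation}
In particular $2\pi|\chi|=(1+\epsilon/2)|\Sigma|$. By \eqref{third} we get $\epsilon\leq4$, and so
\begin{equation}\label{hypdef}
D_\Sigma(\gh)=\frac{\epsilon}{2+\epsilon}\geq\frac\epsilon6.
\end{equation}

\subsection{Metrics Near the Hyperbolic Metric}

View a symmetric 2-tensor $k$ as a $T^*M$-valued 1-form. We use the Weitzenb\"ock formula \cite[Ch.~12]{Bes87}
\begin{equation}\label{weitz}
(\delta^\nabla d^\nabla+d^\nabla\delta^\nabla)k=\nabla^*\nabla k+k\circ\Ric-\mathring Rk.
\end{equation}
For $\gh$ we have $\mathring Rk=k-(\tr k)\gh$, so the right side is $\nabla^*\nabla k-3k+(\tr k)\gh$.

A tensor is \emph{TT} if it is symmetric, trace-free and divergence-free. The operator $\nabla^*\nabla-3$ of $\gh$ preserves TT tensors. On them it equals $\delta^\nabla d^\nabla$, and its kernel is $\cC$. The linearization of scalar curvature at $\gh$ is
\[
R'(k)=-\Delta\tr k+\operatorname{div}\operatorname{div}k+2\tr k.
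\]
It vanishes on TT tensors and on Lie derivatives of $\gh$, and $R'(f\gh)=-2\Delta f+6f$.

\begin{prop}\label{local}
There is $\rho_0=\rho_0(M)>0$ with the following property. Let $g\in\cG$ satisfy $\|g-\gh\|_{C^2}\leq\rho\leq\rho_0$, and let $S\in\cF_\Sigma$ have least $g$-area. Then
\[
\epsilon(S)\leq\epsilon+C\rho^2,\qquad
D_\Sigma(g)\leq\epsilon+C\rho\big(b(S)+\sqrt\epsilon+\rho\big).
\]
\end{prop}

\begin{proof}
Unless otherwise indicated we compute in $\gh$. Since $S$ is $g$-minimal, $|H|\leq C\rho(1+|A|)$. Since $|S|\geq|\Sigma|$, equation \eqref{gb} gives
\[
\epsilon(S)\leq\epsilon+\av{H^2}_S\leq\epsilon+C\rho^2(1+\epsilon(S)).
\]
As $\epsilon\leq4$, the first claim follows for small $\rho_0$.

Let $k=g-\gh$. By the standard splitting \cite[Ch.~4]{Bes87}, $k=\mathcal L_X\gh+f\gh+k^{TT}$ with $k^{TT}$ a TT tensor. Write $k^{TT}=h+(\nabla^*\nabla-3)q$, where $h\in\cC$ and $q$ is TT and orthogonal to $\cC$. Setting $w=*d^\nabla q$, we obtain
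\[
k=\mathcal L_X\gh+f\gh+h+*d^\nabla w.
\]
Elliptic estimates and the embedding $H^2\subset C^0$ give $|X|+|h|+|w|\leq C\|k\|_{H^2}\leq C\rho$. We estimate the contribution of each term to $\av{\tr_Sk}_S$.

The first variation formula gives
\[
|\av{\tr_S\mathcal L_X\gh}_S|\leq2\av{|H||X|}_S\leq C\rho\sqrt{\epsilon(S)}.
\]

Next, $R_g\geq-6$ implies $-2\Delta f+6f=R'(k)\geq-C\rho^2$. Evaluating at a minimum of $f$ shows that $f\geq-C\rho^2$.

Since $h$ is trace-free, $|\av{\tr_Sh}_S|=|\av{h(\nu,\nu)}_S|\leq C\rho\,b(S)$.

The last term is also trace-free. Let $\alpha$ be the 1-form $w(\cdot,\nu)$ on $S$, and let $e_1,e_2$ be an oriented orthonormal frame of $S$. Then
\begin{align*}
(*d^\nabla w)(\nu,\nu)&=(\nabla_{e_1}w)(e_2,\nu)-(\nabla_{e_2}w)(e_1,\nu)\\
&=d\alpha(e_1,e_2)+O(|w||A|).
\end{align*}
By Stokes' theorem, its average is at most $C\rho\sqrt{\epsilon(S)}$ in absolute value.

Combining these estimates with the first claim,
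\begin{align*}
\Area_g(S)&\geq|S|\big(1+\tfrac12\av{\tr_Sk}_S-C\rho^2\big)\\
&\geq|S|\big(1-C\rho(b(S)+\sqrt\epsilon+\rho)\big).
\end{align*}
The second claim follows because $|S|\geq2\pi|\chi|/(1+\epsilon/2)$.
\end{proof}

\begin{lem}\label{calib}
If $|A|\leq1$ on $\Sigma$, then $b(S)\leq b(\Sigma)+C\sqrt{\epsilon(S)+\epsilon}$ for every $S\in\cF_\Sigma$.
\end{lem}

\begin{proof}
The principal curvatures $\pm\lambda$ of $\Sigma$ satisfy $\lambda^2\leq\frac12$. Hence the normal exponential map identifies $\Sigma\times\R$ with the cover of $M$ corresponding to $\pi_1(\Sigma)$ \cite{Uhl83}. Let $r$ be the second coordinate and $\pi$ the projection to $\Sigma$. Lift $S$ to this cover and orient it so that $\pi|_S$ has degree one. If $\theta$ is the angle between $\nu$ and $\partial_r$, the signed Jacobian of $\pi|_S$ is
\[
J=\frac{\cos\theta}{1+(1-\lambda^2)\sinh^2r}.
\]
Thus $|J|\leq1$ and $\min(1,r^2+\theta^2)\leq C(1-J)$.

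Let $h\in\cC$ with $\|h\|_{C^0}\leq1$, and let $F$ be the function $h(\nu,\nu)$ on $\Sigma$. Since $\cC$ is finite-dimensional, $\|h\|_{C^1}\leq C$. It follows that on $S$
\[
|h(\nu,\nu)-J\cdot(F\circ\pi)|\leq C\sqrt{1-J}.
\]
Now $\int_SJ\cdot(F\circ\pi)=\int_\Sigma F\leq b(\Sigma)|S|$. Also, by \eqref{gb},
\[
\av{1-J}_S=1-|\Sigma|/|S|\leq\tfrac12(\epsilon(S)+\epsilon).
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

In particular $b(\Sigma)\leq\beta_\Sigma\leq b(\Sigma)+C\sqrt\epsilon$ when $|A|\leq1$. So the last sentence of Theorem \ref{main} follows from the rest of the theorem.

\subsection{Ricci Flow with Surgery}

Let $g\in\cG$. For all large $Q$, the metric $Qg$ is a normalized initial condition in Perelman's sense. Let $\hat g(s)$, $s\geq0$, be his Ricci flow with surgery starting at $Qg$. The cutoff parameters are fixed independently of the initial condition, and all surgery radii are at most $1$.

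Since $M$ is irreducible, each time slice has one component diffeomorphic to $M$, and the others are spheres. We keep only that component and count only the surgeries that affect it. At a surgery time, $\hat g(s)$ denotes the metric after surgery. We use the following known facts.

\begin{enumerate}
\item[(P1)] There are finitely many surgeries, and $(4s)^{-1}\hat g(s)$ converges smoothly to a hyperbolic metric $g_\infty$. This follows from \cite[\S7]{Per03a} and the stability of hyperbolic metrics \cite{KY09}; see also \cite{Low21,LN21}.

\item[(P2)] Surgery alters the metric only where $R>0$ both before and after, and it preserves the Hamilton--Ivey pinching estimate. For each $\xi>0$, all time slices sufficiently shortly before a surgery admit $(1+\xi)$-Lipschitz maps to the slice after surgery, inducing the natural isomorphism of fundamental groups \cite{Per03b}, \cite[Ch.~15]{MT07}.

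\item[(P3)] For each $v>0$ there are positive constants $\tau_0,K_0,\bar r,\theta_0$, independent of the initial condition, with the following property. Suppose that $\theta_0^{-1}\leq r_0\leq\bar r\sqrt s$, and that the time-$s$ ball $B(x,r_0)$ has sectional curvatures at least $-r_0^{-2}$ and volume at least $vr_0^3$. Then the flow on $B(x,r_0/4)\times[s-\tau_0r_0^2,s]$ is defined and unaffected by surgery, and $R<K_0r_0^{-2}$ there. This is \cite[Corollary 6.8]{Per03a}; see \cite[\S\S86--88]{KL08} and \cite[\S3]{Bam18} for detailed accounts.
\end{enumerate}

The homotopy class of $\Sigma$ is carried through surgeries by the isomorphisms in (P2). By Mostow rigidity, we may identify the final manifold with $M$, compatibly with these isomorphisms, so that $g_\infty=\gh$.

Define
\[
g(t)=Q^{-1}e^{-4t}\hat g(s),\qquad s=Q(e^{4t}-1)/4.
\]
Then $g(0)=g$ and $g(t)\to\gh$. Put $Z=\Ric+2g(t)$ and $u=\tr Z=R+6$. Between surgeries,
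\begin{equation}\label{evol}
\partial_tg=-2Z,\qquad \partial_tZ=\Delta_LZ-4Z,\qquad \partial_tu=\Delta u-4u+2|Z|^2,
\end{equation}
where $\Delta_Lk=\Delta k+2\mathring Rk-\Ric\circ k-k\circ\Ric$. By the maximum principle and (P2), $u\geq0$ at all times.

\begin{lem}\label{back}
There is $\tau=\tau(M)\in(0,\frac14)$ such that the following holds if $Q$ is large. Suppose that $t\geq1$, that $g(t)$ has sectional curvatures in $[-2,0]$, and that $\frac12\gh\leq g(t)\leq2\gh$. Then the flow is smooth on $[t-2\tau,t]$, and $|\Rm|\leq C$ there.
\end{lem}

\begin{proof}
By (P2), $t$ is not a surgery time. There are $v,r_1>0$, depending only on $M$, such that $g(t)$-balls of radius $r\leq r_1$ have volume at least $vr^3$. Take the constants of (P3) for this $v$, and set
\[
r=\min(r_1,\tfrac12,\tfrac13\bar r),\qquad r_0=r\sqrt Q\,e^{2t}.
\]
Then $r_0/\sqrt s=2r/\sqrt{1-e^{-4t}}\leq\bar r$. Also $r_0\geq\theta_0^{-1}$ once $Q\geq(r\theta_0)^{-2}$. So (P3) applies at every point.

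We may assume that $\tau_0\leq\frac12$. Rescaling, the flow is smooth and $R\leq K_0r^{-2}$ on the interval $[t+\frac14\log(1-4\tau_0r^2),\,t]$. On this interval $sR_{\hat g(s)}\leq C$. The Hamilton--Ivey estimate then gives $s|\Rm_{\hat g(s)}|\leq C$, which is the required bound.
\end{proof}

From now on $Q$ is this large. Write $D(t)=D_\Sigma(g(t))$. The next lemma is the monotonicity of \cite{Low21}, with the scalar curvature term retained.

\begin{lem}\label{mono}
For $0\leq t_1\leq t_2$,
\[
e^{t_2}D(t_2)\geq e^{t_1}D(t_1)+\frac16\int_{t_1}^{t_2}e^t\min u(\cdot,t)\,dt.
\]
\end{lem}

\begin{proof}
Between surgeries, $\cA(t)=\cA_\Sigma(M,g(t))$ is locally Lipschitz. At a time of differentiability, its derivative equals that of the area of a fixed minimizer $S$ for that time. By \eqref{gauss}, $\tr_SZ=1+K+\frac12(u+|A|^2)$, computed in $g(t)$. Hence
\[
\cA'=-\int_S\tr_SZ\leq2\pi|\chi|-\cA-\tfrac12\cA\min u.
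\]
Together with \eqref{third}, this gives $D'+D\geq\frac16\min u$. By (P2), $\cA$ cannot jump upwards at a surgery, so we may integrate.
\end{proof}

We also need an energy inequality. In dimension three, the curvature tensor differs from that of constant curvature $-1$ by a linear function of $Z$. So \eqref{evol} and \eqref{weitz} give
\begin{gather*}
\partial_tZ=\Delta Z+2Z-2u\,g+O(|Z|^2),\\
\int|\nabla Z|^2\geq\int\big(3|Z|^2-u^2-O(|Z|^3)\big).
\end{gather*}
The time derivatives of the metric and the volume form are $O(|Z|)$. It follows that, for a universal constant $C_0$,
\begin{equation}\label{energy}
\frac d{dt}\|Z\|_{L^2}^2\leq\big(-2+C_0\|Z\|_{C^0}\big)\|Z\|_{L^2}^2.
\end{equation}
Fix $\zeta\in(0,1/C_0)$ so small that $|Z|\leq\zeta$ forces the sectional curvatures to lie in $[-2,0]$.

\subsection{Proof for General $g$}\label{general}

We now prove the upper bound in \eqref{twosided}, in the form $D(0)\leq Cd^2$. We may assume that $D(0)\geq0$. Then $D(t)\geq0$ for all $t$, by Lemma \ref{mono}.

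Call a time $t\geq1$ \emph{good} if there is no surgery in $(t,\infty)$ and
\begin{equation}\label{good}
|Z|\leq\zeta,\qquad\tfrac12\gh\leq g(\cdot)\leq2\gh\qquad\text{on }M\times[t,\infty).
\end{equation}
By (P1), the good times form a nonempty closed interval $[t_*,\infty)$. By Lemma \ref{back}, the flow is smooth with $|\Rm|\leq C$ on $[t_*-2\tau,\infty)$. On $[t_*-\tau,\infty)$ the metrics are therefore $C$-bilipschitz to $\gh$, and Shi's estimates bound each derivative of their curvature. All these bounds depend only on $M$. Set
\[
\kappa^2=\int_{t_*-\tau}^{t_*}\|Z(t)\|_{L^2}^2\,dt,
\]
and note that $\kappa\leq C$.

\medskip\noindent\emph{Step 1: Decay.} We claim that for $t\geq t_*$,
\begin{equation}\label{decay}
\|Z(t)\|_{C^0}+\|g(t)-\gh\|_{C^2}\leq\rho(t):=C_1\kappa\,e^{-(t-t_*)},
\end{equation}
where $C_1$ depends only on $M$.

The equation for $Z$ in \eqref{evol} is a linear parabolic equation on a background of bounded geometry. Interior estimates give
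\begin{equation}\label{interior}
\|Z(t)\|_{C^2(g(t))}^2\leq C\int_{t-\tau}^t\|Z(t')\|_{L^2}^2\,dt'\qquad(t\geq t_*).
\end{equation}
In particular $\|Z(t_*)\|_{L^2}\leq C\kappa$. Since $C_0\zeta<1$, inequalities \eqref{energy} and \eqref{interior} yield $\|Z(t)\|_{C^0}\leq C\kappa e^{-(t-t_*)/2}$. Hence $\int_{t_*}^\infty\|Z\|_{C^0}\,dt\leq C$. Using this in \eqref{energy}, and applying \eqref{interior} again, we improve the estimate to
\[
\|Z(t)\|_{C^2(g(t))}\leq C\kappa e^{-(t-t_*)}.
\]
The time derivative of the Levi-Civita connection is linear in $\nabla Z$. Integrating from $t$ to $\infty$ shows that the connections of $g(t)$ and $\gh$ differ by a tensor that is bounded in $C^1$. So their $C^2$ norms are uniformly equivalent, and \eqref{decay} follows from $g(t)-\gh=2\int_t^\infty Z$.

\medskip\noindent\emph{Step 2: The quadratic gain.} Let $G(x,t;y,t')$ be the fundamental solution of $\partial_t-\Delta_{g(t)}$, for $t>t'\geq t_*-\tau$. It has total mass one in $y$. The geometry and the diameter are bounded, so the parabolic Harnack inequality gives $G\geq c$ whenever $1\leq t-t'\leq3$.

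Apply Duhamel's formula to the equation for $u$ in \eqref{evol}, using $u(\cdot,t_*-\tau)\geq0$. For $t\in[t_*+1,t_*+2]$ we get
\[
u(x,t)\geq2\int_{t_*-\tau}^{t_*}\int_Me^{-4(t-t')}G(x,t;y,t')\,|Z|^2(y,t')\,dV_{t'}(y)\,dt'\geq c\kappa^2.
\]
By Lemma \ref{mono},
\begin{equation}\label{gain}
D(t_*)+c\kappa^2\leq e^{t-t_*}D(t)\qquad\text{for all }t\geq t_*+2.
\end{equation}

\medskip\noindent\emph{Step 3: Bounding $\kappa$.} We claim that
\begin{equation}\label{key}
D(t_*)+c\kappa^2\leq C(d^2+\kappa d).
\end{equation}
Let $S_t\in\cF_\Sigma$ have least $g(t)$-area.

Suppose first that $\epsilon>0$. Let $t$ be the smallest time in $[t_*+2,\infty)$ with $\rho(t)\leq c_1\sqrt\epsilon$. Here $c_1=c_1(M)$ is so small that Proposition \ref{local} applies and gives $\epsilon(S_t)\leq2\epsilon$. Then $b(S_t)\leq\beta_\Sigma$, so $D(t)\leq\epsilon+C\rho(t)d$. By the choice of $t$,
\[
e^{t-t_*}\leq e^2+C\kappa/\sqrt\epsilon.
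\]
Therefore $e^{t-t_*}D(t)\leq e^2\epsilon+C\kappa\sqrt\epsilon+C\kappa d$, and \eqref{key} follows from \eqref{gain}.

If $\epsilon=0$, then $\Sigma$ is totally geodesic. For large $t$, Proposition \ref{local} and Lemma \ref{calib} give $b(S_t)\leq d+C\rho(t)$, and hence
\[
e^{t-t_*}D(t)\leq C\kappa(d+\rho(t)).
\]
Letting $t\to\infty$ in \eqref{gain} proves \eqref{key} in this case too.

Since $D(t_*)\geq0$, inequality \eqref{key} implies
\begin{equation}\label{concl}
\kappa\leq Cd,\qquad D(t_*)\leq Cd^2.
\end{equation}

\medskip\noindent\emph{Step 4: Bounding $t_*$.} By \eqref{decay} and \eqref{concl}, there is $d_0=d_0(M)>0$ such that, if $d\leq d_0$, the inequalities in \eqref{good} are strict at time $t_*$. The flow is smooth on $[t_*-2\tau,\infty)$. So if $t_*>1$, some earlier time would be good, which is impossible. Thus $t_*=1$, and Lemma \ref{mono} gives
\[
D(0)\leq eD(1)\leq Cd^2.
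\]
If $d>d_0$, then simply $D(0)\leq1\leq d^2/d_0^2$. This proves the upper bound.

\subsection{Sharpness}\label{sharp}

Let $k$ be a TT tensor. Since $R'(k)=0$, there is a constant $C_k$ such that
\begin{equation}\label{comp}
g_s=(1+C_ks^2)(\gh+sk)\in\cG\qquad\text{for all small }|s|.
\end{equation}
For every surface $S$,
\begin{equation}\label{comparea}
\Area_{g_s}(S)\leq|S|\big(1-\tfrac s2\av{k(\nu,\nu)}_S+C_k'\,s^2\big).
\end{equation}
The constants and the range of $s$ are uniform for $k$ in the unit ball of $\cC$. Take $k$ realizing $b(S)$, and take $s$ to be a small fixed multiple of $b(S)$. This produces $g\in\cG$ with
\begin{equation}\label{shrink}
\Area_g(S)\leq(1-c\,b(S)^2)|S|.
\end{equation}

Let $Y=\sup_{g\in\cG}D_\Sigma(g)$. By \eqref{hypdef}, $Y\geq\epsilon/6$. Since $\beta_\Sigma\leq1$, this proves the lower bound in \eqref{twosided} when $\epsilon\geq\frac12$.

Otherwise, let $S\in\cF_\Sigma$ have $\epsilon(S)\leq2\epsilon$. By \eqref{gb}, $|S|\leq(1+2\epsilon)2\pi|\chi|$. So \eqref{shrink} gives $Y\geq c\,b(S)^2-2\epsilon$. Taking the supremum over $S$, we find $c\beta_\Sigma^2\leq Y+2\epsilon\leq13Y$. This completes the proof of \eqref{twosided}.

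\subsection{Case of Equality}

Suppose that $g\in\cG$ is not isometric to $\gh$. By Mostow rigidity, $Z(0)\not\equiv0$. Choose $t_1\in(0,1]$ before the first surgery. By \eqref{evol} and the strong maximum principle, $u>0$ on $M\times(0,t_1]$. Put
\[
c_g=\frac16\int_0^{t_1}\min u(\cdot,t)\,dt>0,
\]
which does not depend on $\Sigma$. Lemma \ref{mono}, and the upper bound in \eqref{twosided} applied to $g(t_1)\in\cG$, give $D(0)\leq Cd^2-c_g$. This is \eqref{gap}, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{exact}]
If $\Sigma$ is totally geodesic and balanced, then $\epsilon=b(\Sigma)=0$. Theorem \ref{main} gives the inequality and its equality case.

Conversely, suppose that $\gh$ minimizes $\cA_\Sigma$ over $\cG$. By \eqref{comp} and \eqref{comparea}, $\int_\Sigma\tr_\Sigma k=0$ for every TT tensor $k$. In particular $b(\Sigma)=0$.

Let $\mu$ be the area measure of $\Sigma$, pushed forward to $M$, and let $V=(3-\Delta)^{-1}\mu$. As a single layer potential, $V$ is continuous. For every symmetric 2-tensor $k$,
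\[
\int_\Sigma\tr_\Sigma k=\int_MV\,R'(k).
\]
Indeed, both sides vanish on TT tensors and on Lie derivatives of $\gh$, and both equal $2\int f\,d\mu$ on $f\gh$. Away from $\Sigma$ we therefore have $\nabla^2V-(\Delta V)\gh+2V\gh=0$, that is, $\nabla^2V=V\gh$. In the hyperboloid model, the local solutions of this equation are the restrictions of linear functions on $\R^{3,1}$.

Since $\Sigma$ is real analytic, there is a small ball that its image meets in a single embedded disc. On the two sides of the disc, $V$ is given by two linear functions. They are distinct because $\mu\neq0$ in the ball, and they agree on the disc by continuity. So the disc lies in a geodesic plane. By analyticity, $\Sigma$ is totally geodesic.
\end{proof}

\section{Counting and Totally Geodesic Surfaces}\label{counting}

\subsection{Bending Classes}\label{bending}

The flat bundle over $M$ with fiber $\R^{3,1}$ is $TM\oplus\R$, with the connection
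\[
\widetilde\nabla_X(Y,f)=(\nabla_XY+fX,\ Xf+\gh(X,Y)).
\]
If $T$ is totally geodesic, then $(\nu,0)$ is parallel along $T$. Thus $T$ defines a class in $H_2(M;\R^{3,1})$. Its Poincar\'e dual is the \emph{bending class} of $T$. For embedded $T$, this is the class of the deformation of Johnson--Millson \cite{JM87}.

For $h\in\cC$, the $TM$-valued forms $h$ and $*h$ are closed for $\widetilde\nabla$. The first is closed because $h$ is symmetric and Codazzi, and the second because $h$ is trace-free and divergence-free. The map $h\mapsto[h]$ is an isomorphism $\cC\to H^1(M;\R^{3,1})$ \cite{Laf83}. Since $[h]$ and $[*h]$ pair to $\int|h|^2$, Poincar\'e duality shows that the classes $[*h]$ fill out $H^2(M;\R^{3,1})$. The value of $[*h]$ on the class of $T$ is $\int_Th(\nu,\nu)$. So the bending class vanishes if and only if $b(T)=0$.

\subsection{Proof of Theorem \ref{tfae}}

\begin{lem}\label{ratner}
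Suppose that every totally geodesic surface in $M$ is balanced. If $S_i$ are surfaces with $\epsilon(S_i)\to0$, then $b(S_i)\to0$.
\end{lem}

\begin{proof}
Completing a unit tangent vector to an oriented frame $(e_1,e_2,\nu)$ defines a map $\iota_i$ from the unit tangent bundle of $S_i$ to the frame bundle $\pi_1(M)\backslash\PSL_2(\mathbb C)$. Let $\mu_i$ be the image of the Liouville probability measure, and let $\mu$ be a subsequential limit. Clearly $\mu$ is invariant under rotation of $(e_1,e_2)$.

Let $X_i$ generate the geodesic flow of $S_i$, and let $X$ generate the frame flow of $M$. For a smooth function $F$ on the frame bundle,
\[
|X_i(F\circ\iota_i)-(XF)\circ\iota_i|\leq C|A|\,\|F\|_{C^1}.
\]
The first term has mean zero by Liouville's theorem. So
\[
\Big|\int XF\,d\mu_i\Big|\leq C\sqrt{\epsilon(S_i)}\,\|F\|_{C^1}\to0.
\]
Thus $\mu$ is also invariant under the frame flow, and hence under $\PSL_2(\R)$.

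The subalgebra $\mathfrak{sl}_2(\R)$ is maximal in $\mathfrak{sl}_2(\mathbb C)$. So by Ratner's theorem \cite{Rat91}, each ergodic component of $\mu$ is either Haar measure or the measure associated with a closed totally geodesic surface. For $h\in\cC$, the function $h(\nu,\nu)$ has integral zero against Haar measure because $h$ is trace-free. It has integral zero against the other components by hypothesis. Hence $\av{h(\nu,\nu)}_{S_i}\to0$. Since $\cC$ is finite-dimensional, $b(S_i)\to0$.
\end{proof}

We use the formula of Marques--Neves \cite[Proposition 2.1]{MN24}, whose proof requires no curvature assumption on $g$:
\begin{equation}\label{entropy}
\frac2{E(g)}=\lim_{\eta\to0}\ \inf_{\Sigma\in S_\eta(M)}\frac{\cA_\Sigma(M,g)}{\cA_\Sigma(M,\gh)}.
\end{equation}

Assume (i). By Lemma \ref{ratner}, $\beta_\Sigma\to0$ as $\epsilon_\Sigma\to0$. Since $\cA_\Sigma(M,\gh)\leq2\pi|\chi(\Sigma)|$, the upper bound in \eqref{twosided} gives (ii), and hence (iii).

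By Seppi's estimate \cite{Sep16}, $|A|\leq C\log(1+\eta)$ for $\Sigma\in S_\eta(M)$ when $\eta$ is small. So if $g\in\cG$ is not isometric to $\gh$, then \eqref{gap} and \eqref{entropy} give $E(g)\leq2/(1+c_g)<2$. This proves (iv), and hence (v).

Now suppose that (i) fails, and let $T$ be totally geodesic with $b(T)>0$. Nearest point projection shows that $T$ has least area in its class. Also $\epsilon_T=0$, and $T\in S_\eta(M)$ for every $\eta$. By \eqref{shrink}, some $g\in\cG$ has $\cA_T(M,g)<\cA_T(M,\gh)$. So (iii) fails, and $E(g)>2$ by \eqref{entropy}. Therefore all of (ii)--(v) fail. \qed

\subsection{Examples}\label{examples}

\begin{prop}
There is a closed orientable hyperbolic 3-manifold that contains totally geodesic surfaces, all of which are balanced.
\end{prop}

\begin{proof}
One of the nine compact hyperbolic Coxeter tetrahedra has a non-arithmetic reflection group $\Lambda$; see \cite{Mac96}. Let $\Lambda^+$ be its orientation-preserving subgroup.

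We first check that $H^1(\Lambda^+;\R^{3,1})=0$. This group is the direct sum of the groups $H^1(\Lambda;W)$ for $W=\R^{3,1}$ and $W=\R^{3,1}\otimes\det$. Each is computed by the cochain complex $\bigoplus_\sigma W^{\Lambda_\sigma}$, where $\sigma$ runs over the cells of the tetrahedron and $\Lambda_\sigma$ is the finite stabilizer of $\sigma$. For $W=\R^{3,1}$, the space $W^{\Lambda_\sigma}$ has the vertices of $\sigma$ as a basis. The complex is then the sum, over the four vertices, of the cochains of the tetrahedron relative to the opposite face, so it is acyclic. For $W=\R^{3,1}\otimes\det$ there are no nonzero 1-cochains, because two distinct reflections have no common $(-1)$-eigenvector.

As $\Lambda^+$ is not arithmetic, there are only finitely many $\Lambda^+$-orbits of oriented planes in $\mathbb H^3$ with cocompact stabilizer \cite{BFMS21,MM22}. Choose representatives $P_1,\dots,P_m$, with stabilizers $H_1,\dots,H_m$. The mirrors of $\Lambda$ show that $m\geq1$.

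We choose a finite quotient by the method of Long--Reid \cite{LR98}. Each $H_j$ contains a nonabelian free group, so the word $[[x_1,x_2],[x_3,x_4]]^{60}$ takes a nontrivial value $\gamma_j$ on $H_j$. Conjugate $\Lambda^+$ to have entries in a number field. Reduction at primes of degree one gives homomorphisms $\phi:\Lambda^+\to\PSL_2(\mathbb F_p)$ for infinitely many $p$. For large $p$, the kernel $\Gamma$ is torsion-free and contains no $\gamma_j$. By Dickson's classification, a proper subgroup of $\PSL_2(\mathbb F_p)$ is metabelian or is one of $A_4$, $S_4$, $A_5$. Our word is trivial on all of these. Hence $\phi(H_j)=\PSL_2(\mathbb F_p)$, and $\Lambda^+=\Gamma H_j$ for every $j$.

Let $M=\Gamma\backslash\mathbb H^3$. Every totally geodesic surface in $M$ covers some $T_j=(\Gamma\cap H_j)\backslash P_j$, and the action of $\Lambda^+/\Gamma$ on $M$ lifts to $T_j$. So for $h\in\cC$, the integral $\int_{T_j}h(\nu,\nu)$ does not change when $h$ is averaged over $\Lambda^+/\Gamma$. The average corresponds to an element of $H^1(\Lambda^+;\R^{3,1})$ and is therefore zero.
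\end{proof}

We do not know whether $\cC\neq0$ for these manifolds.

At the other extreme, suppose that $\Sigma$ is homotopic to an embedded surface. Then \eqref{third} is sharp, by the following elementary construction. Choose a metric on $M$ that near the embedded surface is the product of an interval and a metric of curvature $-3$. Stretch the interval to $[-L,L]$, and multiply the metric by $\varphi^4$. Outside the product region, take $\varphi$ to be a constant, independent of $L$ and large enough that $R\geq-6$ there. Inside, take $\varphi=\varphi(r)$, so that the condition $R\geq-6$ reads
\[
8\varphi''\leq6(\varphi^5-\varphi).
\]
Given $\delta>0$, for large $L$ we can arrange that $\varphi\geq\varphi(0)=1+\delta$ and $\varphi''\leq\delta$, and then the condition holds. The middle slice has area $\frac13(1+\delta)^4\,2\pi|\chi(\Sigma)|$. Hence $\sup_{g\in\cG}D_\Sigma(g)=\frac23$.

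By Theorem \ref{main}, an embedded totally geodesic surface is therefore never balanced, in agreement with \cite{JM87}. Finally, \eqref{third} and \eqref{entropy} show that $E\leq6$ on $\cG$ for every $M$. The construction shows that the constant $6$ is optimal whenever $M$ contains an embedded totally geodesic surface.

\end{document}
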